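\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Degeneracy loci in c-projective geometry]{Degeneracy loci of arbitrary solutions to the c-projective metrizability equation}
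\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flood and Gover described the degeneracy locus of a solution to the c-projective metrizability equation whose prolongation is everywhere non-degenerate. We remove this hypothesis. On a complex manifold, the set where a solution drops below its maximal rank is always the disjoint union of a Levi non-degenerate real hypersurface and a totally geodesic complex submanifold. The latter carries a canonical pseudo-K\"ahler metric with its own CR infinity. On an almost complex manifold we give a complete list of local normal forms for the stratification. There is one additional case, and in it the degeneracy locus can be the product of a ball with any closed subset of the plane. As an application, the scalar curvature condition in the c-projective compactness theorem of \v{C}ap and Gover holds automatically for pseudo-K\"ahler metrics, but can fail for almost K\"ahler metrics.
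\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(M,J)$ be an almost complex manifold of real dimension $2m\geq 4$. An \emph{almost c-projective structure} on it is a class $\bD$ of connections that preserve $J$, have torsion of type $(0,2)$, and share their $J$-planar curves. The word ``almost'' is dropped when $J$ is integrable. Hermitian metrics preserved by a connection in $\bD$ correspond to non-degenerate solutions of the linear \emph{metrizability equation}
\begin{equation}\label{meteq}
\nabla_{c} \ze^{ab} - \frac{1}{m}\delta_{c}^{(a}\nabla_{d}\ze^{b)d} - \frac{1}{m}J_{c}^{(b}J^{a)}_e\nabla_{d}\ze^{ed} = 0
\end{equation}
for a density-weighted Hermitian form $\ze$ on $T^*M$, see \cite{CEMN,CG}. The metric is recovered as $g^{-1}=|\tau|\ze$, where $\tau=\det\ze$.

A solution can change rank. The signature of $\ze$ then partitions $M$, and one would like to know whether the pieces are smooth and what geometry they carry. Previous answers depend on the prolongation $L(\ze)$, a Hermitian form on a bundle of complex rank $m+1$ whose determinant extends the scalar curvature of $g$. If $L(\ze)$ is parallel, the solution is called \emph{normal}, and \v{C}ap, Gover and Hammerl \cite{CGH} showed that the partition is locally diffeomorphic to one on the flat model $\mathbb{CP}^m$. Flood and Gover \cite[Theorem 1.1]{FG} assumed instead that $\det L(\ze)$ is nowhere zero. They proved that $\ze$ then degenerates, if at all, along a smooth real hypersurface with a non-degenerate almost CR structure, and that this hypersurface is a c-projective infinity for $g$ in the sense of \v{C}ap and Gover \cite{CG}. Since the zero set of a scalar curvature can be very irregular, a constant rank condition on $L(\ze)$ is regarded in \cite{FG,FGproj} as necessary for a theory of this kind.

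We show that on a complex manifold no condition is needed. Ranks and signatures are counted over $\C$, and a signature $(p,q)$ records only the positive and negative eigenvalues. The \emph{degeneracy locus} $\cD(\ze)$ is the set where the rank of $\ze$ is less than its maximum over $M$.

\begin{theorem}\label{main}
Let $(M,J,\bD)$ be a connected c-projective manifold of real dimension $2m\geq4$. Let $\ze\not\equiv0$ be any solution of \eqref{meteq}, and let $r$ be its maximal rank. Then
\[
\cD(\ze)=\Sigma\sqcup N,
\]
where $\Sigma$ and $N$ are closed embedded submanifolds, possibly empty, with the following properties.
\begin{enumerate}[(i)]
\item $\Sigma$ is a separating real hypersurface, and is empty unless $r=m$. Along $\Sigma$ the rank of $\ze$ is $m-1$, $\det L(\ze)\neq0$, and $g$ is c-projectively compact from both sides. The Levi form of $\Sigma$ is non-degenerate and has, up to sign, the signature of $\ze$.
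\item $N$ is a totally geodesic complex submanifold of complex dimension $r-1$. The rank of $\ze$ is $r-2$ on a (possibly empty) separating Levi non-degenerate real hypersurface $N_0$ of $N$, and is $r-1$ on $N\setminus N_0$. If $r\geq3$, then $\ze$ restricts to a solution of the metrizability equation for the induced c-projective structure of $N$.
\item On each component of $M\setminus\Sigma$, the signature of $\ze$ has a constant value $(p,q)$ away from $N$. It is $(p-1,q)$ and $(p,q-1)$ on the two sides of $N_0$ in $N$, and $(p-1,q-1)$ on $N_0$.
\item $N\setminus N_0$ carries a canonical pseudo-K\"ahler metric $h$ whose Levi-Civita connection lies in the induced class. Its normal bundle has a canonical connection with curvature $-2i\,\Im h\otimes\mathrm{Id}$. If $\ze$ is positive semi-definite, every compact component of $N$ is projective algebraic.
\item If $r=m$, then near each point of $N$ we have $\tau=\pm e^{\varphi}|f|^2$, with $\varphi$ smooth and $f$ a holomorphic defining function for $N$. The c-projective modification $\nabla^g+d\log|f|$ of the Levi-Civita connection of $g$ extends smoothly across $N$.
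\end{enumerate}
\end{theorem}

The geometry in (i) is that found in \cite{CG,FG}. What is new is that every other degenerate point lies on a submanifold $N$ as described. Part (ii) follows the pattern of \cite[Theorem 1.2]{FGproj}, which concerns real projective structures and assumes that $L(\ze)$ has constant corank one.

Theorem \ref{main} is deduced from a local classification that covers non-integrable $J$ as well. Suppose that $\ze$ has signature $(p,q)$ and corank $k=m-p-q$ at a point $o$. We say that $\ze$ \emph{has the form $S$ near $o$} if its matrix in some smooth complex frame of $TM$ is $\diag(I_p,-I_q,S)$. Below, $z=(z_1,\dots,z_k)^t$ is a column of complex functions whose real and imaginary parts belong to a smooth coordinate system centred at $o$. No relation between the frame and the coordinates is imposed. We write $e_1=(1,0,\dots,0)^t$, and $*$ denotes the conjugate transpose.

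\begin{theorem}\label{local}
Let $\ze$ be any solution of \eqref{meteq} on an almost c-projective manifold, with corank $k\geq1$ at $o$. Then near $o$ it has one of the forms
\begin{enumerate}[\upshape(A)]
\item $S=0$;
\item $S=\pm zz^*$;
\item $S=ze_1^*+e_1z^*$;
\item $k=1$ and $S=H(z)$, where $H$ is a smooth real function on $\C$ with $H(0)=0$ and $dH(0)=0$.
\end{enumerate}
If $J$ is integrable near $o$, then $\ze$ has one of the forms {\upshape(A)--(C)}.
\end{theorem}

The hypothesis of \cite[Theorem 1.1]{FG} allows only (C) with $k=1$. The forms (A)--(C) are those that occur on $\mathbb{CP}^m$. So the local comparison of the partition with the flat model, known for normal solutions, holds for all solutions when $J$ is integrable. For arbitrary $J$ it holds at all points of corank at least two. In the remaining case there is no further restriction on the partition.

\begin{theorem}\label{wild}
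Let $m\geq2$ and $p+q=m-1$. Let $C\subset\C$ be any closed set containing $0$, and assign a sign to each component of $\C\setminus C$. Then near the origin of $\C\times\R^{2m-2}$ there are an almost c-projective structure and a solution $\ze=\diag(I_p,-I_q,H(z))$ of \eqref{meteq} such that $H$ vanishes exactly on $C$ and has the assigned signs elsewhere. Every real-analytic $H$, and every smooth $H$ depending only on $\Re z$, also arises from such a solution.
\end{theorem}

These results bear on compactification. Consider a quasi-K\"ahler metric on the interior of a manifold with boundary, whose c-projective structure extends to the boundary while its canonical connection extends near no boundary point. \v{C}ap and Gover \cite{CG} proved that it is c-projectively compact if and only if its scalar curvature is non-zero on a dense open subset of the boundary. In Corollary \ref{boundary} we show that this condition always holds for pseudo-K\"ahler metrics, and that it can fail for almost K\"ahler metrics.

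When $\bD$ contains the Levi-Civita connection of a background K\"ahler metric, solutions of \eqref{meteq} are equivalent to Hamiltonian $2$-forms. These are classified on a dense open set in \cite{ACG} and on compact manifolds in \cite{ACGT}, and normal forms at generic points in indefinite signature are given in \cite{BMR}. We assume no background metric, and $\bD$ need not be metrizable near $\cD(\ze)$.

Section \ref{background} fixes notation and recalls the facts we use. In Section \ref{results} we prove the results above and compare them with the model.

\section{C-projective geometry}\label{background}

We follow the conventions of \cite{CG,FG}, and refer to \cite{CEMN} for the general theory. We regard $TM$ as a complex vector bundle in which $i$ acts as $J$.

\subsection{Complex connections and densities}
The torsion $T$ of a connection $\nabla\in\bD$ is conjugate linear in each argument, and vanishes exactly when $J$ is integrable. The other connections in $\bD$ are written $\hat\nabla=\nabla+\Upsilon$, with $\Upsilon$ a real one-form, and are given by
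\begin{equation}\label{change}
\hat\nabla_XY=\nabla_XY+\upsilon(X)Y+\upsilon(Y)X,\qquad \upsilon(X)=\Upsilon(X)-i\Upsilon(JX).
\end{equation}
A $J$-invariant submanifold $N$ is \emph{totally geodesic} if $\nabla_XY$ is tangent to $N$ whenever $X$ and $Y$ are. By \eqref{change} this does not depend on $\nabla$, and $\bD$ then induces a class of connections on $N$.

The real density bundles $\cE(w,w)_\R$ are normalized so that volume forms have weight $w=-m-1$. On their sections $\hat\nabla=\nabla+2w\Upsilon$. Hence a positive section of $\cE(1,1)_\R$ is parallel for exactly one connection in $\bD$. We call such a connection a \emph{scale}. We always compute in a scale, and use its parallel density to trivialize the density bundles.

\subsection{C-projective compactness}
A connection $\nabla$ on the interior of a manifold with boundary is \emph{c-projectively compact} (of order two) if $\nabla+\frac{d\varrho}{2\varrho}$ is smooth up to the boundary for local defining functions $\varrho$. A Hermitian metric is preserved by a complex connection with torsion of type $(0,2)$ exactly when it is quasi-K\"ahler \cite[Proposition 7]{CG}. This \emph{canonical connection} $\nabla^g$ is unique, and $g$ is called c-projectively compact if $\nabla^g$ is. For integrable $J$ the metric is pseudo-K\"ahler and $\nabla^g$ is its Levi-Civita connection.

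\subsection{The metrizability equation}
The unknown $\ze$ in \eqref{meteq} is a real section of $TM\otimes_\C\overline{TM}$ of weight $(-1,-1)$. In a complex frame, vectors are columns, complex linear forms are rows, and $\ze$ is a Hermitian matrix. Its column space $\im\ze\subset TM$ is independent of the frame. Put
\[
X\odot Y=XY^*+YX^*.
\]
This matrix has signature $(1,1)$ when $X$ and $Y$ are complex linearly independent. If $X\odot Y=0$ for all $X$, then $Y=0$.

Equation \eqref{meteq} says that there is a vector field $\la$ with
\begin{equation}\label{eq}
\nabla_X\ze=X\odot\la\qquad\text{for all }X.
\end{equation}
Let $B$ be the real linear endomorphism $BX=\nabla_X\la$, and let $R$ be the curvature of $\nabla$. Differentiating \eqref{eq} and skewing gives
\begin{equation}\label{ricci}
Y\odot BX-X\odot BY+T(X,Y)\odot\la=R(X,Y)\ze+\ze R(X,Y)^*.
\end{equation}

\subsection{Determinants and scalar curvature}
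The determinant $\tau=\det\ze$ is a section of $\cE(1,1)_\R$, and \eqref{eq} gives
\begin{equation}\label{dtau}
d\tau(X)=2\Re\big(\la^*\adj(\ze)X\big).
\end{equation}
Where $\tau\neq0$, it follows that $\la=0$ in the scale preserving $\tau$. So the canonical connection of the metric $g^{-1}=|\tau|\ze$ is
\begin{equation}\label{canonical}
\nabla^g=\nabla-\frac{d\tau}{2\tau}.
\end{equation}

We need two facts about $L(\ze)$. First, its matrix is obtained by bordering $\ze$ with a non-zero constant multiple of $\la$, the conjugate transpose of that column, and a real corner entry \cite[Section 2]{FG}. Second, where $\tau\neq0$, its determinant agrees with the scalar curvature of $\nabla^g$ up to a non-zero locally constant factor \cite[Proposition 15]{CG}. Where $\tau=0$, the first fact makes $\det L(\ze)$ a non-zero multiple of $\la^*\adj(\ze)\la$. Thus at a zero of $\tau$,
\begin{equation}\label{regular}
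\det L(\ze)\neq0\iff d\tau\neq0\iff\text{$\ze$ has corank one and }\la\notin\im\ze.
\end{equation}

\section{Induced stratifications}\label{results}

Throughout this section $\ze$ is a solution of \eqref{eq}. The torsion is not assumed to vanish unless we say so. We begin by showing that the common kernel of $\ze$ and $\la$ propagates along certain geodesics.

\begin{lemma}\label{geodesic}
Let $X$ be the velocity of a geodesic of $\nabla$, and let $\kappa$ be a parallel complex linear form along it with $\kappa X=0$. If $\kappa\ze$ and $\kappa\la$ vanish at one point, they vanish along the whole geodesic.
\end{lemma}

\begin{proof}
We may assume $\kappa\neq0$. We have $\nabla_X(\kappa\ze)=(\kappa\la)X^*$ and $\nabla_X(\kappa\la)=\kappa BX$. Multiplying \eqref{ricci} by $\kappa$ on the left and $\kappa^*$ on the right gives
\[
\Re\big(\kappa Y\,\overline{\kappa BX}\big)=\Re\big(\kappa R(X,Y)(\kappa\ze)^*-\kappa T(X,Y)\,\overline{\kappa\la}\big).
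\]
Taking parallel fields $Y$ with $\kappa Y=1$ and $\kappa Y=i$ expresses $\kappa BX$ real linearly in terms of $\kappa\ze$ and $\kappa\la$. So $(\kappa\ze,\kappa\la)$ satisfies a homogeneous linear ordinary differential equation.
\end{proof}

\subsection{The degenerate block}\label{block}
Let $\ze$ have corank $k\geq1$ at $o$. Choose a complex frame near $o$ in which
\[
\ze=\begin{pmatrix}G&E^*\\E&D\end{pmatrix},
\]
with $G$ invertible of size $m-k$. (If $k=m$, the blocks $G$ and $E$ are absent.) Define
\[
S=D-EG^{-1}E^*,\qquad \pi=\begin{pmatrix}-EG^{-1}&I_k\end{pmatrix},\qquad \iota=\begin{pmatrix}0\\I_k\end{pmatrix},\qquad \ell=\pi\la,\qquad F=\ker\pi.
\]
We view $\pi$ as a $\C^k$-valued one-form, and $S$ and $\ell$ as matrix-valued functions. Then $S(o)=0$ and $\pi\ze=S\iota^*$. Wherever $S=0$ we have $F=\im\ze$, so there $\ell=0$ if and only if $\la\in\im\ze$.

The matrix $\ze$ is smoothly congruent to $\diag(G,S)$, and $G$ is smoothly congruent near $o$ to a constant matrix. So Theorem \ref{local} is a statement about $S$ up to smooth congruence.

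Write $X'$ for the first $m-k$ components of $X$, and put
\[
b(X,W)=X'^*G^{-1}W',\qquad \Gamma(X)=\pi\nabla_X\iota=-(\nabla_X\pi)\iota .
\]
Where $S=0$, the restriction of $b$ to $F$ is the inverse of $\ze$. A congruence modulo $(S,\ell)$, for example, means that the components of the difference lie in the ideal of complex smooth functions generated by the entries of $S$ and $\ell$.

Differentiating $\pi\ze=S\iota^*$ gives
\[
(\nabla_X\pi)\ze+\pi X\,\la^*+\ell X^*=dS(X)\iota^*+S(\nabla_X\iota)^*.
\]
Multiplying on the right by $\pi^*$, we obtain
\begin{equation}\label{dS}
dS(X)+\Gamma(X)S+S\,\Gamma(X)^*=\pi X\odot\ell .
\end{equation}
If $W\in F$, then the column $\eta=\binom{G^{-1}W'}{0}$ satisfies $\ze\eta=W$ and $\iota^*\eta=0$. Multiplying by $\eta$ instead, we obtain
\begin{equation}\label{dpi}
(\nabla_X\pi)W\equiv-b(\la,W)\,\pi X-b(X,W)\,\ell\quad\bmod (S),\qquad W\in F.
\end{equation}
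Applied to $W=\la-\iota\ell$, this gives
\begin{equation}\label{dl}
d\ell\equiv\pi B-b(\la,\la)\,\pi\quad\bmod (S,\ell).
\end{equation}
Multiplying \eqref{ricci} by $\pi$ on the left and $\pi^*$ on the right gives
\begin{equation}\label{projected}
\pi Y\odot\pi BX-\pi X\odot\pi BY+\pi T(X,Y)\odot\ell\equiv0\quad\bmod (S).
\end{equation}

\begin{lemma}\label{antilinear}
If $T=0$, the conjugate linear part $B''$ of $B$ satisfies $\pi B''\equiv0 \bmod (S)$.
\end{lemma}

\begin{proof}
Decompose the $\operatorname{End}_\C(TM)$-valued two-form $R$ into types. In the Bianchi identity $R(X,Y)W+R(Y,W)X+R(W,X)Y=0$, the second term is complex linear in $X$ and the third is complex linear in $Y$. Hence $R^{0,2}=0$. The part of \eqref{ricci} that is complex linear in both $X$ and $Y$ is therefore
\[
Y(B''X)^*-X(B''Y)^*=R^{2,0}(X,Y)\ze .
\]
Multiplying on the right by $\pi^*$ gives $Y(\pi B''X)^*\equiv X(\pi B''Y)^*\bmod(S)$. As $m\geq2$, we may take $X$ and $Y$ to be distinct members of a complex frame, and the claim follows.
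\end{proof}

The next lemma produces the function that governs a degenerate point with $\ell=0$. For $T=0$ and $k=1$, its last assertion is closely related to the fact that $\det\ze$ satisfies the c-projective Hessian equation of \cite{CEMN}.

\begin{lemma}\label{scalar}
Suppose that $k\geq2$ or $T=0$. Then there is a smooth real function $c$ near $o$ such that
\begin{equation}\label{c}
d\ell\equiv c\,\pi,\qquad \pi B\equiv\big(c+b(\la,\la)\big)\pi\quad\bmod(S,\ell,\bar\ell).
\end{equation}
At each common zero of $S$ and $\ell$ we have $dS=0$ and, for every vector field $Y$,
\begin{equation}\label{hess}
Y(YS)=2c\,\pi Y(\pi Y)^*.
\end{equation}
If $\ell(o)=0$ and $c(o)=0$, then $S$ vanishes near $o$.
\end{lemma}

\begin{proof}
Consider the real linear maps $A\colon T_xM\to\C^k$ satisfying
\begin{equation}\label{algebra}
\pi Y\odot AX=\pi X\odot AY\qquad\text{for all }X,Y,
\end{equation}
and, if $k=1$, require also that $A$ be complex linear. We claim that these are exactly the real multiples of $\pi$.

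Taking $X\in F$ shows that $A=A_0\pi$, where $a'\odot A_0a=a\odot A_0a'$ for all $a,a'\in\C^k$. If $k=1$, then $A_0$ is a complex number, and taking $a=1$, $a'=i$ shows that it is real. If $k\geq2$, projecting to $\C^k/\C a$ shows that $A_0a=\alpha(a)a$ for each $a\neq0$, with $\alpha(a)\in\C$. For independent $a,a'$, comparing coefficients of $aa'^*$ gives $\alpha(a)=\overline{\alpha(a')}$. Given two non-zero vectors there is a third that is independent of each of them, so $\alpha$ is a real constant. This proves the claim.

The conditions on $A$ thus describe the kernel of a real bundle map of constant rank. By \eqref{projected} and Lemma \ref{antilinear}, $\pi B$ satisfies them modulo the conjugation-invariant ideal $(S,\ell,\bar\ell)$. Hence $\pi B$ is congruent to a smooth real multiple of $\pi$. With \eqref{dl} this gives \eqref{c}. Differentiating \eqref{dS} then gives \eqref{hess}.

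Now let $\mathcal I=(S,\ell,\bar\ell,c)$. By \eqref{dS} and \eqref{c}, the forms $dS$, $d\ell$ and $d\bar\ell$ vanish modulo $\mathcal I$. Taking the exterior derivative of the first congruence in \eqref{c} therefore gives $dc\wedge\pi\equiv0\bmod\mathcal I$. The real and imaginary parts of a component of $\pi$ are independent, so wedging with $\pi$ is injective on real one-forms. Thus $dc\equiv0\bmod\mathcal I$. It follows that along any path the generators of $\mathcal I$ satisfy a homogeneous linear system of ordinary differential equations. If they vanish at $o$, they vanish near $o$.
\end{proof}

\subsection{Local normal forms}
We use the following standard division property.

\begin{lemma}\label{division}
Let the real and imaginary parts of $z_1$ belong to a smooth coordinate system, and let $u$ be a smooth function. If $\partial_{\bar z_1}^nu=0$ on $\{z_1=0\}$ for all $n\geq0$, then $u/z_1$ extends smoothly across $\{z_1=0\}$.
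\end{lemma}

\begin{proof}
For every $n\geq2$, Taylor's formula gives $u=z_1a_n+\bar z_1^{\,n}a'_n$ with $a_n$ and $a_n'$ smooth. The function $\bar z_1^{\,n}/z_1$ is of class $C^{n-2}$.
\end{proof}

Normal coordinates and radially parallel frames are used for normal solutions in \cite{CGH,CGHpoly}. They are useful here because \eqref{eq} can be integrated along geodesics whatever the curvature.

\begin{proof}[Proof of Theorem \ref{local}]
Identify $T_oM$ with $\C^{m-k}\oplus\C^k$ so that $\ze(o)=\diag(I_p,-I_q,0)$. Use the normal coordinates $\xi=\binom yz$ of $\nabla$, and the frame obtained by parallel transport along geodesics from $o$. Then $\pi=dz$ at $o$. The velocity of $t\mapsto t\xi$ has constant components $\xi$, so \eqref{eq} integrates to
\[
\ze(\xi)=\ze(o)+\xi\odot w(\xi),\qquad w(\xi)=\int_0^1\la(t\xi)\,dt .
\]
Write $w=\binom vu$, so that $u(0)=\ell(o)$. Then $E=zv^*+uy^*$ and $D=z\odot u$. Denoting by $(z\ u)$ the matrix with columns $z$ and $u$, we get
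\begin{equation}\label{two}
S=(z\ u)\,Q\,(z\ u)^*,\qquad Q=\begin{pmatrix}0&1\\1&0\end{pmatrix}-(v\ y)^*G^{-1}(v\ y).
\end{equation}

\emph{Case 1: $\ell(o)\neq0$.} We have $Q(0)=\left(\begin{smallmatrix}2s&1\\1&0\end{smallmatrix}\right)=\binom10\odot\binom s1$ for some $s\in\R$. The orbit map of $GL(2,\C)$ through a non-degenerate Hermitian matrix is a submersion. Hence $Q=a\odot a'$ near $0$, with $a,a'$ smooth, $a(0)=\binom10$ and $a'(0)=\binom s1$. So $S=\tilde z\odot\tilde u$, where $\tilde z=(z\ u)a$ vanishes at $0$ and $\tilde u=(z\ u)a'$ equals $\ell(o)$ there.

Choose a smooth invertible matrix $P$ with $P\tilde u=e_1$, and put $\hat z=P\tilde z$. Then $PSP^*=\hat z\odot e_1$. By \eqref{dS}, the differential of this matrix at $o$ is $(P(0)dz)\odot e_1$. Therefore $\Re\hat z_1$ and the real and imaginary parts of $\hat z_2,\dots,\hat z_k$ have independent differentials at $o$. The matrix $\hat z\odot e_1$ does not involve $\Im\hat z_1$, so we may replace that function by a further coordinate. This is form (C).

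\emph{Case 2: $\ell(o)=0$, and $k\geq2$ or $T=0$.} If $c(o)=0$, then Lemma \ref{scalar} gives form (A). Assume $c(o)\neq0$. Apply Lemma \ref{geodesic} to the geodesic $t\mapsto t\xi$ and to all $\kappa$ annihilating $\im\ze(o)+\C\xi$. It shows that $\la(t\xi)$, and hence $w(\xi)$, lies in this subspace. In other words,
\begin{equation}\label{radial}
u(y,z)\in\C z\qquad\text{for all }(y,z).
\end{equation}

Suppose first that $k\geq2$. Then $z_ju_1=z_1u_j$ for all $j$. Applying $\partial_{\bar z_1}^n$ with $j=2$ shows that $z_2\partial_{\bar z_1}^nu_1$ vanishes on $\{z_1=0\}$, and by continuity so does $\partial_{\bar z_1}^nu_1$. By Lemma \ref{division}, $u_1=\phi z_1$ with $\phi$ smooth, and then $u=\phi z$. Now \eqref{two} reads $S=s\,zz^*$ with $s$ smooth and real, and $s(0)=c(o)\neq0$ by \eqref{hess}. Rescaling the frame gives form (B).

Suppose next that $k=1$ and $T=0$. By \eqref{radial}, $u$ vanishes on $N=\{z=0\}$, so by \eqref{two} both $S$ and $dS$ vanish there. Together with \eqref{hess} this gives $S=c(o)|z|^2+O(|\xi||z|^2)$. Thus near $o$ the zero set of $S$ is $N$, and the Hessian of $S$ along $N$ has null space $TN$. By \eqref{dS} we have $\ell=0$ on $N$, and then $TN=F$ by \eqref{hess}. So $N$ is a complex hypersurface. Choose holomorphic coordinates centred at $o$, one of which is a defining function $f$ for $N$.

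From \eqref{dS}, \eqref{dl} and Lemma \ref{antilinear} we obtain
\[
\bar\partial S\equiv0,\qquad\bar\partial\ell\equiv0\quad\bmod(S,\ell).
\]
The ideal $(S,\ell)$ is therefore stable under $\partial_{\bar f}$, and so $\partial_{\bar f}^nS=0$ on $N$ for all $n$. By Lemma \ref{division}, $S=fS_1$ with $S_1$ smooth. Since $S$ is real, we also have $0=\partial_f^{n+1}S=(n+1)\partial_f^nS_1$ on $N$. The conjugate of Lemma \ref{division} gives
\begin{equation}\label{holomorphic}
S=|f|^2S_2,
\end{equation}
with $S_2$ smooth and real. By \eqref{hess}, $S_2(o)\neq0$. This is form (B), with $z=f$.

\emph{Case 3: $\ell(o)=0$ and $k=1$, with $T$ arbitrary.} Let $X_1,\dots,X_{2m-2}$ be a real frame of $F$, with flows $\phi^j_t$. Let $z\mapsto\psi(z)$ parametrize a disc transverse to $F$, with $\psi(0)=o$. Then
\[
(z,t)\longmapsto\phi^1_{t_1}\circ\dots\circ\phi^{2m-2}_{t_{2m-2}}(\psi(z))
\]
defines coordinates near $o$. By \eqref{dS}, $X_jS=-2\Re\Gamma(X_j)\,S$. So each flow multiplies $S$ by a positive function that is smooth in the point and the time. In these coordinates $S$ is therefore a positive smooth multiple of $H(z)=S(\psi(z))$, and $dH(0)=0$ by \eqref{dS}. This is form (D).
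\end{proof}

\subsection{The geometry of the strata}
The following proposition is essentially the local content of \cite[Theorem 1.1]{FG}. We include a short proof, and will apply it to both $M$ and $N$.

\begin{proposition}\label{CR}
Suppose that $\ze$ has corank one at $o$ and $\la(o)\notin\im\ze(o)$. Near $o$, the density $\tau$ defines a real hypersurface $\Sigma$, along which $g$ is c-projectively compact from both sides. The maximal complex subbundle of $T\Sigma$ is $\im\ze$. On it, the Levi form is a non-zero multiple of the inverse of $\ze$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{regular} and \eqref{canonical}. On $\Sigma$ we have $dS=\bar\ell\pi+\ell\bar\pi$ with $\ell\neq0$, so the maximal complex subbundle is $F=\im\ze$.

Let $X,Y$ be sections of $F$. Along $\Sigma$, equation \eqref{projected} gives $\pi T(X,Y)\odot\ell=0$. The same holds with $iX$ in place of $X$, so $\pi T(X,Y)=0$. By \eqref{dpi}, $\pi\nabla_XY=b(X,Y)\ell$ along $\Sigma$. Hence $\pi[X,Y]=2i\,\Im b(X,Y)\,\ell$, which proves the last assertion.
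\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Near a point where $\ze$ is singular, it has one of the forms (A)--(C). In each of these, the largest rank is attained on a dense set. So the largest rank attained in arbitrarily small neighbourhoods of a point is a locally constant function on $M$, and hence equals $r$. Near a point of $\cD(\ze)$ the possibilities are as follows.
\[
\begin{array}{l|l|l|l}
\text{form}&r&\cD(\ze)&\dim_\R\cD(\ze)\\ \hline
\text{(C)},\ k=1&m&\Re z_1=0&2m-1\\
\text{(B)}&m-k+1&z=0&2r-2\\
\text{(C)},\ k\geq2&m-k+2&z_2=\dots=z_k=0&2r-2
\end{array}
\]
Thus $\cD(\ze)$ is a closed embedded submanifold. Let $\Sigma$ be the union of its components of dimension $2m-1$, and let $N$ be the union of the others. Let $N_0\subset N$ consist of the points in the last row. Near such a point, $S$ has signature $(1,1)$ off $N$ and equals $2\Re z_1\,e_1e_1^*$ on $N$. So $N_0$ is the hypersurface $\Re z_1=0$ of $N$.

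Since $N$ has real codimension at least two, it does not disconnect any component of $M\setminus\Sigma$. Part (iii), the rank statements, and the fact that $N_0$ separates $N$ can now be read off from the normal forms.

(i) On $\Sigma$ we have $dS\neq0$, and hence $\ell\neq0$. So \eqref{regular} and Proposition \ref{CR} apply. The density $\tau$ changes sign across $\Sigma$, and by (iii) it does not change sign on any component of $M\setminus\Sigma$. Hence $\Sigma$ is separating.

(ii) Work near a point of $N\setminus N_0$, in a frame with $S=\pm zz^*$. On $N$ we have $\ell=0$ by \eqref{dS}. Then \eqref{hess} shows that $\pm c>0$ and $TN=F=\im\ze$. In particular $TN$ is complex and contains $\la$. By \eqref{dpi}, $\pi\nabla_XW=0$ along $N$ for sections $X,W$ of $F$.

As $N\setminus N_0$ is dense in $N$, it follows by continuity that all of $N$ is complex and totally geodesic, and that $\im\ze$ and $\la$ are tangent to it. So $\ze$ restricts to a tensor $\ze_N$ on $N$, which satisfies \eqref{eq} there. To interpret this as the metrizability equation of $N$, we must identify the density bundles of $M$ and $N$ compatibly with the connections. We do this using $c$.

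The endomorphism $B$ preserves $TN$. By \eqref{c} and continuity, it acts on the normal bundle as a smooth real function $\rho$ on $N$, and
\begin{equation}\label{rho}
c=\rho-\la^*\ze_N^{-1}\la\qquad\text{on }N\setminus N_0.
\end{equation}
Thus $c$ does not depend on the frame along $N\setminus N_0$. Formula \eqref{hess} involves no connection, so it shows that under a change of scale $c$ transforms as a density of weight $(-1,-1)$.

We claim that
\begin{equation}\label{dc}
dc(X)=-2c\,\Re b(\la,X)\qquad\text{for }X\text{ tangent to }N\setminus N_0.
\end{equation}
Extend $X\neq0$ to a local section of $F$, and choose a vector field $Y$ with $[X,Y]=0$ and $\pi Y\neq0$. By \eqref{dS}, $XS+\Gamma(X)S+S\Gamma(X)^*=0$. Apply $Y$ twice and restrict to $N$, where $S$ and $dS$ vanish. We find that $Y(YS)=2c\,\pi Y(\pi Y)^*$ satisfies this same equation along $N$. On the other hand, using \eqref{dpi} twice, we have along $N$
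\begin{align*}
X(\pi Y)+\Gamma(X)\pi Y&=\pi\nabla_XY+(\nabla_X\pi)(Y-\iota\pi Y)\\
&=\pi\nabla_YX=-(\nabla_Y\pi)X=b(\la,X)\,\pi Y.
\end{align*}
Substituting gives \eqref{dc}.

By \eqref{eq}, $\nabla_X\det\ze_N=2\Re b(\la,X)\det\ze_N$ on $N\setminus N_0$. Hence $\Delta=c\det\ze_N$ is parallel there. By \eqref{rho},
\[
\Delta=\rho\det\ze_N-\la^*\adj(\ze_N)\la ,
\]
which is smooth across $N_0$. So $\Delta$ is parallel on all of $N$, and is therefore nowhere zero. It is a section of $\cE_N(r,r)_\R\otimes\cE_M(-r,-r)_\R$ that does not depend on the scale. Thus $|\Delta|^{1/r}$ provides the required identification.

At a point of $N_0$, the form $\ze_N$ has corank one, and $\la\notin\im\ze_N$ because $dS\neq0$. For $r\geq3$, Proposition \ref{CR} applied to $N$ shows that $N_0$ is Levi non-degenerate. For $r\leq2$ this condition is vacuous.

(iv) On $N\setminus N_0$ put $h(X,W)=c\,X^*\ze_N^{-1}W$. This is a non-degenerate Hermitian form of weight zero. Choose a local scale in which $c=\pm1$ along $N$. By \eqref{dc}, $\la=0$ along $N$. Hence $h$ is parallel for a torsion-free complex connection in the induced class, so it is pseudo-K\"ahler. Two such scales differ by a form $\Upsilon$ that vanishes on $TN$. By \eqref{change} they induce the same connection on the normal bundle.

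In such a scale we have $B|_{TN}=0$ and $\pi B=c\pi$ along $N$. Let $X,W\in TN$ and let $Y$ be arbitrary. Multiplying \eqref{ricci} on the left by $\pi$ gives $\pi R(X,Y)\ze=-c\,\pi Y\,X^*$. That is, $\pi R(X,Y)W=-h(X,W)\pi Y$. The Bianchi identity now gives
\[
\pi R(X,W)Y=\pi R(X,Y)W-\pi R(W,Y)X=-2i\,\Im h(X,W)\,\pi Y,
\]
which is the stated curvature.

If $\ze$ is positive semi-definite, then $N_0$ is empty, $c>0$, and $h$ is positive definite. A positive multiple of the K\"ahler form $\Im h$ then represents the first Chern class of the normal bundle. Kodaira's embedding theorem applies to each compact component of $N$.

(v) Here $N_0$ may be non-empty, so we treat its points separately. At a point of $N\setminus N_0$ we have $k=1$, and $\tau$ is a nowhere vanishing smooth multiple of $S$. So the factorization is \eqref{holomorphic}.

Near a point of $N_0$, choose holomorphic coordinates that include a defining function $f$ for $N$. By the previous case, all $\partial_{\bar f}^n\tau$ vanish on $N\setminus N_0$, and by continuity they vanish on $N$. The argument giving \eqref{holomorphic} then yields $\tau=|f|^2\tau_2$ with $\tau_2$ smooth. In form (C) with $k=2$ we have $\det S=-|z_2|^2$. Hence the Hessian of $\tau$ is non-zero on $N$, and so $\tau_2\neq0$ there.

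In both cases \eqref{canonical} gives $\nabla^g+d\log|f|=\nabla-\frac12d\varphi$, which is smooth.
\end{proof}

\subsection{Non-integrable examples}\label{examples}
We now prove Theorem \ref{wild}. The construction is a variant of the Calabi ansatz \cite{Calabi}, in which the rotation of the fibre is replaced by an arbitrary Hamiltonian flow. The complex structure of the fibre is transported by this flow in imaginary time. Other twists of the fibre complex structure in the Calabi ansatz appear in \cite{CN}, and complexified Hamiltonian flows are familiar from the study of the space of K\"ahler metrics, see \cite{Semmes}.

\begin{proposition}\label{construction}
Let $H(x,y)$ be a smooth real function near $0\in\R^2$, and put $v=\frac12(H_x\partial_y-H_y\partial_x)$. Suppose that there is a smooth complex function $Z(x,y,t)$ near $0\in\R^3$ with
\begin{equation}\label{evolution}
\partial_tZ=\tfrac i2\,vZ,\qquad Z(x,y,0)=x+iy.
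\end{equation}
Then, for any $p+q=m-1$, there is an almost c-projective structure near the origin of $\R^2\times\C^{m-1}$ with a solution $\ze=\diag(I_p,-I_q,H)$. Where $H\neq0$, the K\"ahler form of the corresponding metric is closed.
\end{proposition}

\begin{proof}
Put $\epsilon=\diag(I_p,-I_q)$. Let $K$ be a potential, with $K(0)=0$, for any pseudo-K\"ahler metric of signature $(p,q)$ near $0\in\C^{m-1}$. Choose a column $\vartheta=(\theta^j)$ of $(1,0)$-forms such that
\[
\Omega:=\partial\bar\partial K=\textstyle\sum_j\epsilon_j\,\theta^j\wedge\bar\theta^j .
\]
The Levi-Civita connection matrix $\omega$ satisfies $d\vartheta+\omega\wedge\vartheta=0$ and $\omega\epsilon+\epsilon\omega^*=0$. Put
\[
a=\tfrac i2(\partial K-\bar\partial K),\qquad\mu=a-\tfrac i2dK=-i\bar\partial K,\qquad \eta^1=dx+v(x)a,\qquad\eta^2=dy+v(y)a.
\]
The forms $a,\eta^1,\eta^2$ are real, and $da=d\mu=-i\Omega$.

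Regard functions of $(x,y,t)$ as functions on $\R^2\times\C^{m-1}$ by setting $t=K$. Any $\Phi$ with $\partial_t\Phi=\frac i2v\Phi$ then satisfies
\begin{equation}\label{horizontal}
d\Phi+(v\Phi)\mu=\Phi_x\eta^1+\Phi_y\eta^2 .
\end{equation}
This applies to both $Z$ and $vZ$. Near the origin define
\[
\sigma=\big(\Im(\bar Z_xZ_y)\big)^{-1/2},\qquad\theta=\sigma\big(dZ+(vZ)\mu\big),\qquad\ell=-i\theta(v)=-i\sigma\,vZ .
\]
By \eqref{horizontal}, the forms $\theta,\bar\theta$ have the same span as $\eta^1,\eta^2$, and
\[
\theta\wedge\bar\theta=-2i\,\eta^1\wedge\eta^2=-2i\,dx\wedge dy+i\,a\wedge dH .
\]
Contracting this with $v$, and differentiating it, give respectively
\begin{equation}\label{dH}
dH=\bar\ell\theta+\ell\bar\theta,\qquad d(\theta\wedge\bar\theta)=\Omega\wedge dH .
\end{equation}
Using \eqref{horizontal} for $\Phi=vZ$, we find
\[
d\theta=d\log\sigma\wedge\theta+\sigma\,d(vZ)\wedge\mu+\ell\,\Omega=\gamma\wedge\theta+\ell\,\Omega+\beta\,\bar\theta\wedge\mu
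\]
for some complex one-form $\gamma$ and function $\beta$. Comparison with \eqref{dH} shows that $(\gamma+\bar\gamma)\wedge\theta\wedge\bar\theta=0$. After subtracting a multiple of $\theta$ from $\gamma$, we may therefore assume that $\gamma$ is imaginary.

Define $J$ by declaring $\binom\vartheta\theta$ to be a $(1,0)$-coframe. In the dual frame, let $\nabla$ be the complex connection with matrix $\Theta$, where
\[
\Theta=\begin{pmatrix}\omega&0\\\ell\,\vartheta^*\epsilon&-\gamma\end{pmatrix},\qquad\text{and let}\qquad\ze=\begin{pmatrix}\epsilon&0\\0&H\end{pmatrix}.
\]
The torsion is $d\binom\vartheta\theta+\Theta\wedge\binom\vartheta\theta=\binom0{\beta\,\bar\theta\wedge\mu}$, which has type $(0,2)$. The trace of $\Theta$ is imaginary, so $\nabla$ is a scale for its c-projective class. Finally,
\[
d\ze+\Theta\ze+\ze\Theta^*=\begin{pmatrix}0&\bar\ell\,\vartheta\\\ell\,\vartheta^*&dH\end{pmatrix}=\binom\vartheta\theta\odot\binom0\ell ,
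\]
which is \eqref{eq}. Up to a locally constant factor the K\"ahler form is $H^{-2}\theta\wedge\bar\theta+H^{-1}\Omega$, and this is closed by \eqref{dH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
It suffices to solve \eqref{evolution}, where $z=x+iy$. For analytic $H$ this is possible by the Cauchy--Kovalevskaya theorem. For $H=H(x)$, a solution is $Z=x+iy-\frac t4H'(x)$.

Now let $C$ be closed. We will define $H$ on the disc $U=\{|z|<\frac12\}$, so we may replace $C$ by its intersection with the closed unit disc. For $n\geq0$ let $C_n$ be a maximal $2^{-n}$-separated subset of $C$. It has $O(4^n)$ elements, so the series
\[
\Psi(P)=\sum_{n\geq0}8^{-n}\sum_{P'\in C_n}|P-P'|^{-4}
\]
converges for $P\notin C$. Put $H=\pm e^{-\Psi}$ off $C$, with the assigned signs, and $H=0$ on $C$.

Let $P\in U\setminus C$ and $\delta=\operatorname{dist}(P,C)<\frac12$. Choose $n$ with $2^{-n}\leq\delta<2^{1-n}$. Some point of $C_n$ is within $2\delta$ of $P$, so
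\[
\Psi(P)\geq(\delta/2)^3(2\delta)^{-4}=1/(128\,\delta).
\]
Let $V\subset\C^2$ be the ball of radius $\delta/100$ about $P\in\R^2$. On $V$, the holomorphic extension of each polynomial $|\cdot-P'|^2$ differs from its value at $P$ by a factor within $0.03$ of $1$. Hence $\Psi$ extends holomorphically to $V$ with $\Re\Psi\geq\frac12\Psi(P)$. So $H$ extends holomorphically to $V$, with $|H|\leq e(\delta):=\exp(-1/(256\,\delta))$.

By Cauchy's estimates, $|v|=O(e(\delta)/\delta)$ on the concentric ball of half the radius. Since $e(\delta)/\delta^2$ is bounded, there is a $t_0>0$, independent of $P$, with the following property. The holomorphic flow $\phi_s$ of $v$ is defined on the concentric ball of a quarter of the radius for all complex $s$ with $|s|<t_0$, and it moves points by $O(e(\delta)/\delta)$. For real $t$ with $|t|<t_0$, put
\[
Z(P,t)=(x+iy)\big(\phi_{it/2}(P)\big).
\]
For a real initial point, $s\mapsto\phi_s$ is the analytic continuation of the real trajectory. So the flows obtained from different balls agree there. Thus $Z$ is smooth off $C$, and it satisfies \eqref{evolution} there because a flow preserves its generator.

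By Cauchy's estimates again, every derivative of $H$ and of $Z-(x+iy)$ tends to zero faster than any power of $\delta$, uniformly in $t$. Both functions therefore extend smoothly by zero over $C$. On $C$, both sides of the differential equation in \eqref{evolution} vanish.
\end{proof}

\subsection{C-projective compactification}

\begin{corollary}\label{boundary}
Let $\overline M$ be a manifold of real dimension $2m\geq4$ with boundary $\partial M$, and let $g$ be a pseudo-K\"ahler metric on its interior. Suppose that the c-projective structure of $g$ extends smoothly to $\overline M$, and that $\nabla^g$ does not extend smoothly to a neighbourhood of any boundary point. Then $g$ is c-projectively compact, the boundary value of its scalar curvature is nowhere zero, and $\partial M$ is Levi non-degenerate.

In every dimension $2m\geq4$ there are almost K\"ahler metrics that satisfy the same hypotheses and are not c-projectively compact.
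\end{corollary}

\begin{proof}
By \cite[Corollary 16]{CG}, the solution $\ze$ determined by $g$ extends smoothly to $\overline M$. Its determinant $\tau$ has no zeros in the interior. It vanishes on $\partial M$, since otherwise \eqref{canonical} would extend $\nabla^g$.

Let $o\in\partial M$, and let $k$ be the corank at $o$. Lemma \ref{geodesic} and the results of Section \ref{block} use only differential identities and ordinary differential equations along paths, so they hold up to the boundary.

Suppose that $\im\ze(o)+\C\la(o)$ has complex codimension at least two. Then some $\kappa\neq0$ annihilates both this subspace and an inward-pointing vector. By Lemma \ref{geodesic}, $\ze$ is singular at interior points, which is impossible. This leaves three cases: $k=2$ with $\ell(o)\neq0$, $k=1$ with $\ell(o)=0$, and $k=1$ with $\ell(o)\neq0$.

In the first two cases $o$ is a critical point of $\det S$. As $\det S$ vanishes on $\partial M$, its Hessian at $o$ vanishes on the real hyperplane $T_o\partial M$. In the first case, \eqref{dS} shows that the quadratic part of $\det S$ is
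\[
Y\mapsto\det(\pi Y\odot\ell)=-|\det(\pi Y\ \ \ell)|^2.
\]
Its zero set has real codimension two, a contradiction. In the second case, \eqref{hess} forces $c(o)=0$. Then $S$ vanishes near $o$ by Lemma \ref{scalar}, again a contradiction.

So $k=1$ and $\ell(o)\neq0$. The conclusions now follow from \eqref{regular} and Proposition \ref{CR}.

For the last assertion, apply Proposition \ref{construction} with $q=0$ and $H=x^2$, and restrict to $\{x\geq0\}$. Then $\nabla^g=\nabla-\frac{dx}{x}$. Neither $\nabla^g$ nor $\nabla^g+\frac{dx}{2x}$ extends to any boundary point.
\end{proof}

\subsection{The model}
On the affine chart $\C^m\subset\mathbb{CP}^m$ with its flat connection, equation \eqref{eq} has the solutions
\[
\ze(\xi)=\ze_0+\xi\odot\la_0+\rho\,\xi\xi^*,\qquad\la=\la_0+\rho\,\xi ,
\]
where $\ze_0$ is Hermitian, $\la_0\in\C^m$ and $\rho\in\R$. They correspond to the Hermitian forms on $(\C^{m+1})^*$, and are normal. By the proof of Theorem \ref{local}, such a solution has form (C) at the origin if $\la_0\notin\im\ze_0$. If $\ze_0$ is singular and $\la_0=0$, then $c(0)=\rho$. The solution then has form (A) if $\rho=0$, and otherwise has form (B) with the sign of $\rho$. So each of (A)--(C) occurs, for all $p$, $q$ and $k$.

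A non-degenerate indefinite form gives the hyperquadric $\Sigma$, which is the model considered in \cite{FG}. A form of rank $r\leq m$ amounts to a subspace $V\subset\C^{m+1}$ of dimension $r$ with a non-degenerate Hermitian inner product. In that case $N=\mathbb P(V)$, and $N_0$ is the set of null lines in $V$. For $r=m$, this is flat space compactified by the hyperplane at infinity.

\begin{remark}
The agreement with the model concerns the partition, and does not constrain the metric on $N$. Take $H=x^2+y^2$ and $Z=e^{-t/2}(x+iy)$ in Proposition \ref{construction}. Then $vZ=iZ$, so $\beta=0$ and $J$ is integrable. On $N=\{x=y=0\}$ we have $c=1$, and $h$ is the metric with potential $K$. Thus every pseudo-K\"ahler metric occurs locally in Theorem \ref{main}(iv).

In this example $g$ is the K\"ahler cone with transverse metric $h$. Its scalar curvature is $H\big(R^h-4m(m-1)\big)$, where $R^h$ is the scalar curvature of $h$. So $\det L(\ze)$ can change sign arbitrarily close to $N$, and the constant rank assumption on $L(\ze)$ can fail in every neighbourhood of a point of $N$.
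\end{remark}

\end{document}
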